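\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The waiting time for $m$ mutations, by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau_m$ be the first time that some individual carries $m$ mutations in a neutral Moran population of size $N$ with mutation rate $\mu$. Schweinsberg (2008) found the limit law of $\tau_m$ in each of $4m-3$ regimes for $\mu$. We give a short, self-contained proof that covers all of them. Reading the genealogy backward turns the problem into one about a nested family of birth and death processes. The limit laws then follow from a variance bound and from counting upward and downward jumps.
\end{abstract}

\section{Introduction}

A cell usually has to undergo several mutations before it becomes malignant. Since the multi-stage model of Armitage and Doll \cite{AD}, the time needed to collect these mutations has been a basic quantity in the mathematical study of cancer. The same waiting time arises in the evolution of regulatory DNA \cite{DS}. When cells divide and die, a mutation may be lost, may take over the population, or may be followed by further mutations while it is still rare. The last possibility, known as stochastic tunneling, was analyzed for two mutations in \cite{KSN, IMN}.

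We work with the Moran model \cite{Moran}. There are $N$ individuals. At rate one, each is replaced by the offspring of a parent drawn uniformly from all $N$. Each individual also acquires mutations at rate $\mu$, and offspring inherit the mutations of their parents. The type of an individual is the number of mutations it carries, and everyone starts with type $0$. Let $\tau_m$ be the time at which type $m$ first appears. The problem is to find the limit law of $\tau_m$ as $N \to \infty$, where $m \geq 2$ is fixed and $\mu$ depends on $N$.

Schweinsberg \cite{S} solved this problem, building on work of Durrett, Schmidt, and Schweinsberg \cite{DSS}. Both papers follow mutant families forward in time. In \cite{DSS}, which allows unequal mutation rates, the chance that a family succeeds is found by comparison with a branching process. The Chen--Stein method then gives an exponential limit, and a Wright--Fisher diffusion handles a boundary case. To reach the other regimes, \cite{S} adds a law of large numbers, a second Chen--Stein argument, and a series of couplings among five models, one of which is controlled by a diffusion limit. Later work has treated variants of the model \cite{Schinazi, DM, FLS}, but we know of no other proof of the complete result.

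Here we reprove that result by looking backward in time. We count the individuals that will have a descendant with $k$ more mutations before a given deadline. These counts have simple jump rates, and the rates for level $k$ involve only levels $k-1$ and $k$. No approximating process has to be coupled to the population, and no result of \cite{DSS} or \cite{S} is used. Beyond elementary facts about Markov chains, we need only the product formula for martingales and Gronwall's inequality.

The ingredients have precedents. Reversing a graphical construction is the standard route to the duality between the voter model and coalescing random walks \cite{Liggett}. The closest construction we know is that of Gonz\'alez Casanova, Smadi, and Wakolbinger \cite{GSW}. They study a version of Muller's ratchet by sorting potential ancestors according to the smallest number of mutations on a connecting path, and obtain a hierarchy of logistic processes. We use the largest number instead, and allow paths to end early. Our variance bound is an analogue of Arratia's negative correlation inequality \cite[Lemma 1]{Arratia}. For the use of variance estimates to justify a rate equation for coalescing particles, see van den Berg and Kesten \cite{BK}. The Riccati equations below appear for approximating branching processes in \cite{WK, DSS}. The chain behind Theorem \ref{border} counts the blocks of Kingman's coalescent with immigration, studied by Foutel-Rodier, Lambert, and Schertzer \cite{FRLS}.

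Section \ref{results} states the theorems and explains them informally. Section \ref{reverse} sets up the reversed process, and sections \ref{fastpf} and \ref{slowpf} derive the theorems from it.

\section{Main results}\label{results}

Theorems \ref{small}, \ref{border}, and \ref{big} below are Theorems 2, 3, and 4 of \cite{S}. Limits are taken as $N \to \infty$. The notations $f \ll g$ and $f \sim g$ mean that $f/g$ tends to $0$ and to $1$ respectively. Let $S_k$ be a sum of $k$ independent exponential random variables of rate one, with $S_0 = 0$. Put
$$r_k = \mu^{1 - 2^{-k}}, \qquad \mbox{so that} \qquad r_0 = 1, \quad r_k^2 = \mu r_{k-1}.$$
If $\mu \to 0$, then $1 = r_0 \gg r_1 \gg r_2 \gg \cdots \gg \mu$.

The following picture, which the proofs make precise, accounts for all of the regimes. In the reversed process, level $k$ consists of $K_k$ lines, and $K_0 = N$. The level gains a line at rate about $\mu K_{k-1}$ and loses one at rate $K_k(K_k - 1)/N$. The time at which level $m$ becomes occupied has the law of $\tau_m$. While $K_k$ is large, the proportion $K_k/N$ approximately solves
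$$p_k' = \mu p_{k-1} - p_k^2.$$
Its equilibrium value is $r_k$, which it reaches in a time of order $1/r_k$. What matters, then, is how $N r_k$ compares with $1$ and how $1/r_k$ compares with the waiting time.

\subsection{Gamma limits for rare mutations}

\begin{Theo}\label{small}
The following limits hold.
\begin{enumerate}
\item For $\mu \ll N^{-2}$, we have $\mu \tau_m \to_d S_{m-1}$.
\item For $2 \leq j \leq m-1$ and $N^{-2^{j-1}/(2^{j-1}-1)} \ll \mu \ll N^{-2^j/(2^j-1)}$, we have $\mu \tau_m \to_d S_{m-j}$.
\item For $N^{-2^{m-1}/(2^{m-1}-1)} \ll \mu \ll N^{-1}$, we have $N \mu^{2 - 2^{-(m-1)}} \tau_m \to_d S_1$.
\end{enumerate}
\end{Theo}

The hypothesis of part 2 says that $N r_j \ll 1 \ll N r_{j-1}$, and part 1 is the case $j = 1$. Level $j-1$ is large, so level $j$ is occupied quickly. From level $j$ onward, an occupied level nearly always holds a single line, so each of the remaining $m-j$ steps is taken at rate $\mu$. In part 3, level $m-1$ holds about $N r_{m-1}$ lines, and level $m$ is entered at rate $N \mu r_{m-1}$.

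\subsection{The boundary cases}

For $\gamma \geq 0$, define
\begin{equation}\label{lambda}
\pi_i = \frac{\gamma^{i-1}}{i!\,(i-1)!} \quad (i \geq 1), \qquad
\lambda(\gamma) = \sum_{i=1}^{\infty} i \pi_i \bigg/ \sum_{i=1}^{\infty} \pi_i.
\end{equation}
Here $0^0 = 1$, so $\lambda(0) = 1$.

\begin{Theo}\label{border}
Let $2 \leq j \leq m$ and $A > 0$, and assume that $\mu \sim A N^{-2^{j-1}/(2^{j-1}-1)}$. Then $\mu \tau_m \to_d S_{m-j} + Y$, where $Y$ is independent of $S_{m-j}$ and is exponential with rate $\lambda(\gamma)$ for $\gamma = A^{2(1 - 2^{-(j-1)})}$.
\end{Theo}

Now $(N r_{j-1})^2 \to \gamma$. With time measured in units of $N$, level $j-1$ moves from $i$ to $i+1$ at rate about $\gamma$, and back at rate $i(i+1)$. By detailed balance, its stationary law is proportional to $(\pi_i)$. Thus $\lambda(\gamma)$ is the mean number of lines at level $j-1$.

\subsection{Frequent mutations}

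\begin{Theo}\label{big}
The following limits hold for every $t > 0$.
\begin{enumerate}
\item For $\mu \gg N^{-2/m}$,
$$P(\tau_m > N^{-1/m} \mu^{-1} t) \to \exp(-t^m/m!).$$
\item For $1 \leq j \leq m-2$ and $N^{-1/(1 + (m-j-2)2^{-(j+1)})} \ll \mu \ll N^{-1/(1 + (m-j-1)2^{-j})}$,
$$P\big(\tau_m > N^{-1/(m-j)} \mu^{-1 - (1 - 2^{-j})/(m-j)} t\big) \to \exp\big(-t^{m-j}/(m-j)!\big).$$
\item For $1 \leq j \leq m-1$, $A > 0$, and $\mu \sim A N^{-1/(1 + (m-j-1)2^{-j})}$,
$$P\big(\tau_m > \mu^{-(1 - 2^{-j})} t\big) \to \exp \bigg( - \frac{A^{1 + (m-j-1)2^{-j}}}{(m-j-1)!} \int_0^t (t-s)^{m-j-1} \tanh s \: ds \bigg).$$
\end{enumerate}
\end{Theo}

In part 2, the levels up to $j$ reach equilibrium almost at once. At the higher levels there is too little time for coalescence to matter, so each of them simply integrates the one below. Part 1 is the case $j = 0$. In part 3, level $j$ approaches equilibrium on the same time scale as $\tau_m$. Its approach is described by the solution $\tanh s = (1 - e^{-2s})/(1 + e^{-2s})$ of $g' = 1 - g^2$.

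\section{The reversed process}\label{reverse}

Place the individuals at sites $1, \dots, N$, and construct the population from independent Poisson processes. Each site receives marks at rate $\mu$, which represent mutations. For each ordered pair of distinct sites, arrows $a \to b$ occur at rate $1/N$. At such an arrow, an offspring of the individual at $a$ replaces the individual at $b$. Replacement by one's own offspring has no effect and is omitted.

By family $a$ we mean the individual initially at site $a$ together with its descendants. Let $G_a(t)$ be the highest type that has appeared in this family by time $t$. Then $\tau_k \leq t$ exactly when $G_a(t) \geq k$ for some $a$.

Let $H = (H_1, \dots, H_N)$ be the Markov chain that starts from $(0, \dots, 0)$ and has the transitions
\begin{align*}
H_a &\to H_a + 1 && \mbox{at rate $\mu$, for each $a$,} \\
(H_a, H_b) &\to (\max\{H_a, H_b\}, 0) && \mbox{at rate $1/N$, for each ordered pair $a \neq b$.}
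\end{align*}

\begin{Lemma}\label{dual}
For each fixed $t$, the vectors $G(t)$ and $H(t)$ have the same law.
\end{Lemma}

\begin{proof}
For $0 \leq s \leq t$, consider the lines of descent that start from site $a$ at time $t-s$, each followed until it dies or reaches time $t$. Let $\tilde H_a(s)$ be the largest number of marks on any one of them. Then $\tilde H(0) = 0$ and $\tilde H(t) = G(t)$.

Now let $s$ increase. When $t-s$ passes a mark at $a$, every line starting from $a$ gains that mark. When $t-s$ passes an arrow $a \to b$, a line starting from $a$ can continue at either $a$ or $b$, while a line starting from $b$ dies immediately. These are the two transitions of $H$. The Poisson processes have the same law when read backward, so $\tilde H$ has the law of $H$ on $[0,t]$.
\end{proof}

Let $K_k(t)$ be the number of sites $a$ with $H_a(t) \geq k$, so that $N = K_0 \geq K_1 \geq \cdots$. For $k \geq 1$, a mark increases $K_k$ if it falls on a site with $H_a = k-1$. An arrow changes $K_k$ only if $H_a$ and $H_b$ are both at least $k$. Hence
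\begin{equation}\label{rates}
\begin{aligned}
K_k &\to K_k + 1 && \mbox{at rate } \mu(K_{k-1} - K_k), \\
K_k &\to K_k - 1 && \mbox{at rate } K_k(K_k - 1)/N.
\end{aligned}
\end{equation}
In particular, $K_k$ never returns to zero after leaving it. Lemma \ref{dual} and (\ref{rates}) give
\begin{equation}\label{tau}
P(\tau_k \leq t) = P(K_k(t) > 0) = \mu \int_0^t E[K_{k-1}(s); \, K_k(s) = 0] \: ds.
\end{equation}

Define
$$p_k(t) = E[K_k(t)]/N = P(G_1(t) \geq k).$$
The second expression shows that $p_k$ is nondecreasing, a fact we use repeatedly. We have $p_0 \equiv 1$. For $k \geq 1$, we have $p_k(0) = 0$ and, by (\ref{rates}),
\begin{equation}\label{mean}
0 \leq p_k' = \mu (p_{k-1} - p_k) - E[K_k(K_k - 1)]/N^2.
\end{equation}
The next lemma controls the last term. It holds because one family can gain from another only what the other loses.

\begin{Lemma}\label{var}
For all $k \geq 0$ and $t \geq 0$, we have $\Var(K_k(t)) \leq N p_k(t)$.
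\end{Lemma}

\begin{proof}
We may assume $k \geq 1$. By Lemma \ref{dual} and symmetry, it is enough to show that
\begin{equation}\label{negcor}
P(G_1(t) \geq k, \, G_2(t) \geq k) \leq p_k(t)^2.
\end{equation}
Let $\xi_a(s)$ list the numbers of living members of family $a$ of types $0, \dots, k-1$ at time $s$, except that $\xi_a(s) = \dagger$ once the family has produced type $k$. The jump rates of $\xi_a$ depend only on $\xi_a$, so it is a finite Markov chain in the filtration of the whole population. Let $h(s,x)$ be the probability that this chain is at $\dagger$ at time $t$ if it is at $x$ at time $s$. Adding a member to a family cannot decrease $h$, because in the graphical construction all the original lines of descent are still present.

The processes $M_a(s) = h(s, \xi_a(s))$, $0 \leq s \leq t$, are bounded martingales of finite variation, and $M_a$ jumps only when $\xi_a$ does. The chains $\xi_1$ and $\xi_2$ jump together only when an offspring from one family replaces a member of the other. One family then gains a member and the other loses one, so $\Delta M_1 \, \Delta M_2 \leq 0$. By the product formula,
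$$E[M_1(t) M_2(t)] - M_1(0) M_2(0) = E \bigg[ \sum_{s \leq t} \Delta M_1(s) \, \Delta M_2(s) \bigg] \leq 0.$$
This is (\ref{negcor}).
\end{proof}

Since $0 \leq \Var(K_k) \leq N p_k$, the quantity $E[K_k(K_k-1)]/N^2$ lies between $p_k^2 - p_k/N$ and $p_k^2$. So for $k \geq 1$, equation (\ref{mean}) gives
\begin{equation}\label{riccati}
-\mu p_k \; \leq \; p_k' - (\mu p_{k-1} - p_k^2) \; \leq \; p_k/N.
\end{equation}

\begin{Lemma}\label{equil}
Fix $k \geq 0$, and let $T$ depend on $N$.
\begin{enumerate}
\item If $\mu \leq 1$, then $p_k(t) \leq r_k + 2/N$ for all $t$.
\item If $\mu \to 0$, $N r_k \to \infty$, and $r_k T \to \infty$, then $p_k(T) \sim r_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both parts are trivial for $k = 0$, and we use induction. Because $p_k' \geq 0$, the upper bound in (\ref{riccati}) gives $p_k(p_k - 1/N) \leq \mu p_{k-1}$, and so $p_k \leq \sqrt{\mu p_{k-1}} + 1/N$. The induction hypothesis and $\mu \leq r_k$ give $\mu p_{k-1} \leq r_k^2 + 2\mu/N \leq (r_k + 1/N)^2$. This proves part 1.

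For part 2, integrate the lower bound in (\ref{riccati}) over $[T/2, T]$ and use monotonicity to get
$$p_k(T) \geq \frac{T}{2} \Big( \mu p_{k-1}(T/2) - p_k(T)^2 - \mu p_k(T) \Big).$$
That is,
$$p_k(T)^2 \geq \mu p_{k-1}(T/2) - (\mu + 2/T) p_k(T).$$
Since $r_{k-1} \geq r_k$, the induction hypothesis applies at time $T/2$, and the first term on the right is asymptotic to $r_k^2$. The second term is $o(r_k^2)$, because $\mu + 2/T = o(r_k)$ and $p_k(T) \leq (1 + o(1)) r_k$ by part 1. The result follows.
\end{proof}

\section{Proof of Theorem \ref{big} and part 3 of Theorem \ref{small}}\label{fastpf}

In these regimes $\tau_m$ is much smaller than $1/\mu$. The first lemma shows that on such time scales, its law is determined by the mean of $K_{m-1}$.

\begin{Lemma}\label{hazard}
Let $\Lambda(t) = N \mu \int_0^t p_{m-1}(s) \: ds$. For all $N$, $\mu$, and $t$,
$$\big| P(\tau_m > t) - e^{-\Lambda(t)} \big| \leq \sqrt{\mu t \Lambda(t)}.$$
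\end{Lemma}

\begin{proof}
Put $u(t) = P(\tau_m > t)$. By (\ref{tau}) and Lemma \ref{var},
$$|u' + \Lambda' u| = \mu \big| E[K_{m-1} - N p_{m-1}; \, K_m = 0] \big| \leq \mu \sqrt{N p_{m-1}} = \sqrt{\mu \Lambda'}.$$
Therefore,
$$\big| u(t) - e^{-\Lambda(t)} \big| = \bigg| \int_0^t e^{\Lambda(s) - \Lambda(t)} (u' + \Lambda' u)(s) \: ds \bigg| \leq \int_0^t \sqrt{\mu \Lambda'(s)} \: ds,$$
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

It remains to follow the levels that have not reached equilibrium. Below, $T$ and $c$ are positive numbers depending on $N$, and $f$ is a continuous function on $[0, \infty)$. If $p_k(Ts)/c \to f(s)$ for all $s > 0$, then by monotonicity the convergence is bounded on each interval $(0,t]$, so we may integrate it.

\begin{Lemma}\label{step}
Let $k \geq 1$. Suppose that $\mu T \to 0$, $T/N \to 0$, $c \mu T^2 \to \kappa \in [0, \infty)$, and $p_{k-1}(Ts)/c \to f(s)$ for all $s > 0$. Then $p_k(Ts)/(c \mu T) \to g(s)$ for all $s > 0$, where
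$$g' = f - \kappa g^2, \qquad g(0) = 0.$$
\end{Lemma}

\begin{proof}
Let $f_N(s) = p_{k-1}(Ts)/c$ and $g_N(s) = p_k(Ts)/(c \mu T)$, and fix $t$. By (\ref{mean}) we have $0 \leq g_N' \leq f_N$, so $g_N$ is bounded on $[0,t]$ uniformly in $N$. By (\ref{riccati}),
$$\big| g_N' - f_N + c \mu T^2 g_N^2 \big| \leq (\mu T + T/N) g_N.$$
Integrating and subtracting the equation for $g$, we find a constant $C$ such that, uniformly in $s \leq t$,
$$|g_N(s) - g(s)| \leq o(1) + C \int_0^s |g_N(v) - g(v)| \: dv.$$
Now apply Gronwall's inequality.
\end{proof}

\begin{Prop}\label{fast}
Let $0 \leq j \leq m-1$. Suppose that $\mu T \to 0$, that $N r_j (\mu T)^{m-j} \to \rho \in (0, \infty)$, and that $p_j(Ts)/r_j \to f(s)$ for all $s > 0$. If $j \leq m-2$, suppose also that $T/N \to 0$ and $r_{j+1} T \to 0$. Then for all $t > 0$,
$$P(\tau_m > Tt) \to \exp \bigg( - \frac{\rho}{(m-j-1)!} \int_0^t (t-s)^{m-j-1} f(s) \: ds \bigg).$$
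\end{Prop}

\begin{proof}
Write $If(t) = \int_0^t f(s) \: ds$. Apply Lemma \ref{step} for $k = j+1, \dots, m-1$ in turn, with $c = r_j (\mu T)^{k-1-j}$. Each time $\kappa = 0$, because $c \mu T^2 = (r_{j+1} T)^2 (\mu T)^{k-1-j} \to 0$. We obtain
$$\frac{p_{m-1}(Ts)}{r_j (\mu T)^{m-1-j}} \to I^{m-1-j} f(s).$$
One more integration gives
$$\Lambda(Tt) = N \mu T \int_0^t p_{m-1}(Ts) \: ds \to \rho \, I^{m-j} f(t) = \frac{\rho}{(m-j-1)!} \int_0^t (t-s)^{m-j-1} f(s) \: ds.$$
Since $\mu T \to 0$, the result follows from Lemma \ref{hazard}.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem \ref{small}]
The hypothesis says that $N r_{m-1} \to \infty$ and $N \mu \to 0$. Let $T = 1/(N \mu r_{m-1})$. Then $\mu T \to 0$ and $r_{m-1} T \to \infty$. By Lemma \ref{equil}, Proposition \ref{fast} applies with $j = m-1$, $f \equiv 1$, and $\rho = 1$. It gives $P(\tau_m > Tt) \to e^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{big}]
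Let $\rho_j = N r_j (\mu/r_j)^{m-j} = N \mu^{1 + (m-j-1)2^{-j}}$. In all three parts, $N \mu$ is bounded away from zero. So whenever $\mu T \to 0$, we also have $T/N = \mu T/(N \mu) \to 0$.

For parts 1 and 2, with $j = 0$ in part 1, the time scale in the theorem is $T = \mu^{-1} (N r_j)^{-1/(m-j)}$. Substitution gives
$$N r_j (\mu T)^{m-j} = 1, \qquad (r_j T)^{m-j} = 1/\rho_j, \qquad (r_{j+1} T)^{m-j} = 1/\rho_{j+1}.$$
The lower bound on $\mu$ says that $\rho_{j+1} \to \infty$, so $r_{j+1} T \to 0$. In part 1, we have $\mu T = N^{-1/m} \to 0$ and $p_0/r_0 \equiv 1$. In part 2, we have $\mu \to 0$ and $N r_j \geq N \mu \to \infty$, so again $\mu T \to 0$. The upper bound on $\mu$ in part 2 says that $\rho_j \to 0$, so $r_j T \to \infty$, and Lemma \ref{equil} gives $p_j(Ts)/r_j \to 1$. In both cases, Proposition \ref{fast} with $f \equiv 1$ and $\rho = 1$ gives the result.

For part 3, let $T = 1/r_j$. Since $\mu \to 0$, we have $\mu T \to 0$, $r_{j+1} T \to 0$, and $r_{j-1} T \to \infty$. Also, $N r_{j-1} \geq N/T \to \infty$, so Lemma \ref{equil} gives $p_{j-1}(Ts)/r_{j-1} \to 1$. Apply Lemma \ref{step} with $k = j$ and $c = r_{j-1}$. Here $c \mu T^2 = 1$ and $c \mu T = r_j$, so $p_j(Ts)/r_j \to \tanh s$. Finally,
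$$N r_j (\mu T)^{m-j} = \rho_j \to A^{1 + (m-j-1)2^{-j}},$$
and Proposition \ref{fast} with $f = \tanh$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{border} and parts 1 and 2 of Theorem \ref{small}}\label{slowpf}

We now work on the time scale $1/\mu$. The following proposition shows that each level whose size stays of order one contributes an independent exponential waiting time.

\begin{Prop}\label{slow}
Let $k \geq 1$. Suppose that $(N r_k)^2 \to \gamma \in [0, \infty)$ and $\mu \tau_k \to_d V$. Then $\mu \tau_{k+1} \to_d V + Y$, where $Y$ is independent of $V$ and is exponential with rate $\lambda = \lambda(\gamma)$.
\end{Prop}

\begin{proof}
The hypothesis implies that $\mu \to 0$ and $N \mu = N r_k \mu^{2^{-k}} \to 0$. Fix $t > 0$.

We first show that level $k$ is fed at a nearly constant rate. Let $B(s) = N \mu K_{k-1}(s/\mu)$. By part 1 of Lemma \ref{equil}, there is a constant $C$ such that for all $s$ and all large $N$,
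\begin{equation}\label{EB}
E[B(s)] = N^2 \mu \, p_{k-1}(s/\mu) \leq (N r_k)^2 + 2 N \mu \leq C.
\end{equation}
We claim that $E[B(s)] \to \gamma$ for each $s > 0$. If $\gamma = 0$, this follows from (\ref{EB}). If $\gamma > 0$, then $N r_{k-1} \to \infty$ and $r_{k-1} s/\mu \to \infty$, so it follows from part 2 of Lemma \ref{equil}. Moreover, Lemma \ref{var} gives $\Var(B(s)) \leq N \mu E[B(s)] \to 0$. By bounded convergence,
\begin{equation}\label{Bconv}
\int_0^t E|B(s) - \gamma| \: ds \to 0.
\end{equation}

Next we find how long level $k$ spends at each size before level $k+1$ is occupied. For $i \geq 1$, let
$$D_i(s) = \{K_k(s/\mu) = i, \; K_{k+1}(s/\mu) = 0\}, \qquad w_i = \int_0^t P(D_i(s)) \: ds.$$
Run the process until time $t/\mu$ or until $K_{k+1}$ leaves zero, whichever comes first. During this interval, the number of jumps of $K_k$ from $i$ to $i+1$ and the number from $i+1$ to $i$ differ by at most one. Computing the two expected numbers from (\ref{rates}) and multiplying by $N \mu$, we get
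$$\bigg| \int_0^t E[B(s) - N \mu i; \, D_i(s)] \: ds - i(i+1) w_{i+1} \bigg| \leq N \mu.$$
By (\ref{Bconv}), it follows that $i(i+1) w_{i+1} = \gamma w_i + o(1)$. Hence $w_i = \pi_i w_1 + o(1)$ for each fixed $i$, with $\pi_i$ as in (\ref{lambda}).

To sum over $i$, note that (\ref{mean}) gives $E[K_k(K_k - 1)] \leq N^2 \mu p_{k-1}$, which is at most $C$ by (\ref{EB}). Thus $\sum_i i(i-1) w_i \leq Ct$, and so $\sum_{i > L} i w_i \leq Ct/L$ for all $L \geq 1$ and all large $N$. Since also $w_1 \leq t$, the definition of $\lambda$ yields
\begin{equation}\label{balance}
\sum_{i \geq 1} (i - \lambda) w_i = w_1 \sum_{i \geq 1} (i - \lambda) \pi_i + o(1) = o(1).
\end{equation}

Finally, let $F_k(t) = P(\mu \tau_k \leq t)$. By (\ref{tau}) and the fact that $K_{k+1} \leq K_k$,
$$\sum_{i \geq 1} i w_i = F_{k+1}(t), \qquad \sum_{i \geq 1} w_i = \int_0^t \big( F_k(s) - F_{k+1}(s) \big) \: ds.$$
So (\ref{balance}) says that for every $t > 0$,
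$$F_{k+1}(t) = \lambda \int_0^t \big( F_k(s) - F_{k+1}(s) \big) \: ds + o(1).$$
The distribution functions $F$ of $V$ and $\hat F$ of $V + Y$ satisfy the same relation exactly, that is, $\hat F(t) = \lambda \int_0^t (F(s) - \hat F(s)) \: ds$. Let $\delta(t) = \limsup_{N} |F_{k+1}(t) - \hat F(t)|$. Since $F_k \to F$ almost everywhere and all of these functions are bounded by one, Fatou's lemma gives $\delta(t) \leq \lambda \int_0^t \delta(s) \: ds$. By Gronwall's inequality, $\delta \equiv 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{border} and parts 1 and 2 of Theorem \ref{small}]
In each case there is an $\ell \in \{1, \dots, m-1\}$ such that
$$N r_{\ell - 1} \to \infty, \qquad (N r_{\ell})^2 \to \gamma \in [0, \infty).$$
In parts 1 and 2 of Theorem \ref{small}, we have $\gamma = 0$, with $\ell = 1$ and $\ell = j$ respectively. In Theorem \ref{border}, we have $\ell = j-1$ and $\gamma = A^{2(1 - 2^{-(j-1)})}$.

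Observe first that $\mu \tau_{\ell} \to_d 0$. For $\ell = 1$, this holds because $\tau_1$ is exponential with rate $N \mu$. For $\ell \geq 2$, we have $N \mu \to 0$, so we may apply part 3 of Theorem \ref{small}, proved in section \ref{fastpf}, with $\ell$ in place of $m$. It shows that $N r_{\ell-1} \cdot \mu \tau_{\ell}$ converges in distribution, while $N r_{\ell-1} \to \infty$.

Now apply Proposition \ref{slow} for $k = \ell, \dots, m-1$ in turn. The first application adds an exponential random variable $Y$ of rate $\lambda(\gamma)$. For $k > \ell$ we have $N r_k \to 0$, so each later application adds an independent exponential random variable of rate $\lambda(0) = 1$. Therefore,
$$\mu \tau_m \to_d Y + S_{m - \ell - 1},$$
with the two terms independent. For $\ell = j-1$, this is Theorem \ref{border}. When $\gamma = 0$, the limit has the law of $S_{m-\ell}$, which gives parts 1 and 2 of Theorem \ref{small}.
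\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} P. Armitage and R. Doll (1954). The age distribution of cancer and a multi-stage theory of carcinogenesis. {\it Brit. J. Cancer} {\bf 8}, 1--12.

\bibitem{Arratia} R. Arratia (1981). Limiting point processes for rescalings of coalescing and annihilating random walks on $\mathbb{Z}^d$. {\it Ann. Probab.} {\bf 9}, 909--936.

\bibitem{BK} J. van den Berg and H. Kesten (2000). Asymptotic density in a coalescing random walk model. {\it Ann. Probab.} {\bf 28}, 303--352.

\bibitem{DM} R. Durrett and S. Moseley (2015). Spatial Moran models I. Stochastic tunneling in the neutral case. {\it Ann. Appl. Probab.} {\bf 25}, 104--115.

\bibitem{DS} R. Durrett and D. Schmidt (2007). Waiting for regulatory sequences to appear. {\it Ann. Appl. Probab.} {\bf 17}, 1--32.

\bibitem{DSS} R. Durrett, D. Schmidt, and J. Schweinsberg (2009). A waiting time problem arising from the study of multi-stage carcinogenesis. {\it Ann. Appl. Probab.} {\bf 19}, 676--718.

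\bibitem{FLS} J. Foo, K. Leder, and J. Schweinsberg (2020). Mutation timing in a spatial model of evolution. arXiv:2001.01175.

\bibitem{FRLS} F. Foutel-Rodier, A. Lambert, and E. Schertzer (2019). Kingman's coalescent with erosion. arXiv:1907.05845.

\bibitem{GSW} A. Gonz\'alez Casanova, C. Smadi, and A. Wakolbinger (2022). Quasi-equilibria and click times for a variant of Muller's ratchet. arXiv:2211.13109.

\bibitem{IMN} Y. Iwasa, F. Michor, and M. A. Nowak (2004). Stochastic tunnels in evolutionary dynamics. {\it Genetics} {\bf 166}, 1571--1579.

\bibitem{KSN} N. L. Komarova, A. Sengupta, and M. A. Nowak (2003). Mutation-selection networks of cancer initiation: tumor suppressor genes and chromosomal instability. {\it J. Theor. Biol.} {\bf 223}, 433--450.

\bibitem{Liggett} T. M. Liggett (1985). {\it Interacting Particle Systems}. Springer-Verlag, New York.

\bibitem{Moran} P. A. P. Moran (1958). Random processes in genetics. {\it Proc. Cambridge Philos. Soc.} {\bf 54}, 60--71.

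\bibitem{Schinazi} R. B. Schinazi (2013). The waiting time for a second mutation: an alternative to the Moran model. arXiv:1306.6919.

\bibitem{S} J. Schweinsberg (2008). The waiting time for $m$ mutations. {\it Electron. J. Probab.} {\bf 13}, 1442--1478. arXiv:0802.3485.

\bibitem{WK} D. Wodarz and N. L. Komarova (2005). {\it Computational Biology of Cancer: Lecture Notes and Mathematical Modeling}. World Scientific, New Jersey.

\end{thebibliography}
\end{document}
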